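# Multilevel compressed sensing under one coherence condition, with optimal logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Adcock, Hansen, Poon and Roman recovers one fixed signal from multilevel random samples. It assumes two coherence conditions, each with the factor $\log(s/\varepsilon)\log N$. We show that the first condition is unnecessary. The second condition alone, with the smaller factor $\log s\log N+\log(1/\varepsilon)$, makes unweighted $\ell^1$ minimization recover all signals simultaneously, with the error measured in $\ell^1$. There is no loss in the number of levels or in the ratio of the local sparsities. For one fixed signal, the factor $\log(N/\varepsilon)$ suffices. Both factors are optimal in general, and both theorems hold in infinite dimensions.

Throughout, $C$ and $c$ are positive absolute constants, $0<\varepsilon<1$, and $\|\cdot\|$ is the $\ell^2$ norm or the operator norm.

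## 1. Known results

Let $U=(u_{ji})$ be an $N\times N$ unitary matrix whose rows and columns are each divided into $r$ levels. Row level $k$ has size $n_k$ and coordinate projection $P_k$. A *multilevel sample* $\Omega$ consists of a uniformly random $m_k$-subset of each row level $k$, chosen independently, with $m_k\ge1$. Put $K=\max_k n_k/m_k$. Let $\mu_{kl}$ be the maximum of $|u_{ji}|^2$ on block $(k,l)$, and let
$$\tilde\mu_{kl}=\big(\mu_{kl}\max_t\mu_{kt}\big)^{1/2}.$$

Fix integers $s_l\ge1$ with sum $s$. A vector is *sparse in levels* if it has at most $s_l$ nonzero entries in each column level $l$. Let $\sigma(x)$ be the $\ell^1$ distance from $x$ to these vectors, and let $\Psi$ be the set of those with $\|\psi\|_\infty\le1$. The relative sparsities are $S_k=\max_{\psi\in\Psi}\|P_kU\psi\|^2$.

Given data $b$ with $\|b-P_\Omega Ux\|\le\delta$, the decoder is
$$\xi\in\operatorname{argmin}\{\|z\|_1:\ \|P_\Omega Uz-b\|\le\delta\}.\tag{1}$$

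**The source theorem** is [1, Theorem 4.4]. We write $\varepsilon$ for its failure probability. Let $s\ge3$ and $\Lambda=\log(s/\varepsilon)\log N$. The hypotheses are:

- **(H1)** $m_k\gtrsim n_k\big(\sum_l\tilde\mu_{kl}s_l\big)\Lambda$ for all $k$.
- **(H2)** $m_k\gtrsim\hat m_k\Lambda$ for all $k$, where $\sum_k(n_k/\hat m_k-1)\tilde\mu_{kl}\tilde s_k\lesssim1$ for all $l$ and all $0\le\tilde s_k\le S_k$ with $\sum_k\tilde s_k\le s$.

The conclusion is that for each fixed $x$, with probability $1-\varepsilon$,
$$\|\xi-x\|\lesssim\sigma(x)+L_0\sqrt{Ks}\,\delta,$$
where $L_0\ge1$ is a logarithmic term. Theorem 5.3 of [1] is the infinite-dimensional version. The authors ask whether the $s$ in $\log(s/\varepsilon)$ can be removed.

**Later results for one signal.** Boyer, Bigot and Weiss [2] treat an arbitrary support, using the quantity called $\Gamma_2$ below and the factor $\log s\log(N/\varepsilon)$. They remark, without giving a proof, that $\log s$ can be removed. Chun and Adcock [3] obtain the factor $\log(N/\varepsilon)+\log s\log(s/\varepsilon)$. Adcock, Boyer and Brugiapaglia [4] reach $\log(N/\varepsilon)$ with a smaller coherence parameter, but they assume random signs and an additional coherence inequality. For global coherence and unstructured sparsity, a single logarithm is classical [11].

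**Later results for all signals.** Li and Adcock [5], using the restricted isometry property in levels of Bastounis and Hansen [6], obtain uniform recovery when
$$m_k\gtrsim r\rho\, n_k\Big(\sum_l\mu_{kl}s_l\Big)\Big(r\log(2m)\log(2N)\log^2(2s)+\log\frac1\varepsilon\Big).\tag{2}$$
Here $m=\sum_k m_k$ and $\rho=\max_{k,l}s_k/s_l$. A weighted $\ell^1$ norm removes $\rho$ [7], and [8] extends the weighted theory to infinite dimensions.

For uniform sampling of a flat matrix ($|u_{ji}|^2=1/N$), Burstein, Iosevich and Krause [9] recently proved the restricted isometry property with $m\gtrsim s\log(2s)\log(2eN/s)$. This matches the lower bound of [10].

## 2. New results

### Setting

Let $I$ be finite or countable, and let $U:\ell^2(I)\to\mathbb C^N$ satisfy $\|U\|\le1$. Let $\mathcal S$ be a family of subsets of $I$ of maximal size $s\ge1$. Define
$$\Psi=\{\psi:\|\psi\|_\infty\le1,\ \operatorname{supp}\psi\subset S\text{ for some }S\in\mathcal S\},\qquad \sigma(x)=\inf_{S\in\mathcal S}\|x_{S^c}\|_1 .$$
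We assume
$$\|U^*U\psi-\psi\|_\infty\le\tfrac18\qquad(\psi\in\Psi).\tag{B}$$
This is automatic for a unitary matrix. For the first $N$ rows of an infinite isometry, it follows from the strong balancing property of [1]. It makes $U$ injective on each $\mathbb C^S$, so $s\le N$.

Let $q_j=\mathbb P(j\in\Omega)$. The set $\Omega$ is either a multilevel sample or a *Bernoulli sample*, in which rows are chosen independently with probabilities $q_j\ge1/(2N)$. Put
$$A=\operatorname{diag}(q_j^{-1/2})P_\Omega U,\qquad J=\{j:q_j<1\},\qquad \nu_j=\sup_i|u_{ji}|.$$
Our coherence parameter is $\Gamma=\min(\Gamma_1,\Gamma_2)$, where
$$\Gamma_1=\sup_{i\in I,\ \psi\in\Psi}\ \sum_{j\in J}\frac{\nu_j|u_{ji}|\,|(U\psi)_j|^2}{q_j},$$
$$\Gamma_2=\sup_{\psi\in\Psi}\max\Big\{\max_{j\in J}\frac{\nu_j|(U\psi)_j|}{q_j},\ \sup_{i\in I}\sum_{j\in J}\frac{|u_{ji}|^2|(U\psi)_j|^2}{q_j}\Big\}.$$
Fully sampled rows do not contribute. In the setting of Section 1,
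$$\Gamma\le\Gamma_1\le\max_l\max_{\psi\in\Psi}\sum_{k:\,m_k<n_k}\frac{n_k}{m_k}\,\tilde\mu_{kl}\,\|P_kU\psi\|^2.\tag{3}$$
Finally, put
$$\mathcal L=\log(2s)\log(2N)+\log(1/\varepsilon).$$

### The two theorems

**Theorem 1 (all signals).** *Suppose $\Gamma\mathcal L\le c$. With probability at least $1-\varepsilon$, all $x,\xi\in\ell^1(I)$ with $\|\xi\|_1\le\|x\|_1$ satisfy*
$$\|\xi-x\|_1\le4\sigma(x)+C\sqrt s\,\|A(\xi-x)\|.$$

**Theorem 2 (one signal).** *Let $\mathcal S=\{S\}$, fix $x\in\ell^1(I)$, and suppose $\Gamma\log(2N/\varepsilon)\le c$. For a multilevel sample, suppose also that $m_k\ge\min\{n_k,6\log(2r/\varepsilon)\}$ for all $k$. With probability at least $1-\varepsilon$, all $\xi$ with $\|\xi\|_1\le\|x\|_1$ satisfy*
$$\|\xi-x\|\le C\|x_{S^c}\|_1+C\sqrt s\,\|A(\xi-x)\|.$$

### Consequences

The following three statements are in the setting of Section 1. The first improves the source theorem directly.

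**Corollary 3.** *Assume only (H2), with a sufficiently large constant in $m_k\gtrsim\hat m_k\Lambda$.*

*(a) The factor $\Lambda$ may be replaced by $\mathcal L$. Then, with probability at least $1-\varepsilon$, for all $x$ and all admissible data, every solution of (1) satisfies*
$$\|\xi-x\|_1\le4\sigma(x)+C\sqrt{Ks}\,\delta.$$

*(b) If $m_k\ge\min\{n_k,6\log(2r/\varepsilon)\}$, the factor $\Lambda$ may be replaced by $\log(2N/\varepsilon)$. Then for each fixed $x$, with probability at least $1-\varepsilon$,*
$$\|\xi-x\|\le C\sigma(x)+C\sqrt{Ks}\,\delta.$$

The next statement uses only the coherences $\mu_{kl}$, so it can be compared with (2). Against the leading term of the weighted form of (2), it saves a factor of order at least $r\log(2m)\log(2s)$.

**Corollary 4.** *Let $\|\cdot\|_{1,w}$ be the $\ell^1$ norm with weight $s_l^{-1/2}$ on level $l$, and let $\sigma_w$ be the corresponding approximation error. Suppose*
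$$m_k\ge\min\big\{n_k,\ C\,r\,n_k\max_l(\mu_{kl}s_l)\,\mathcal L\big\}\quad\text{for all }k.$$
*With probability at least $1-\varepsilon$, all $x,\xi$ with $\|\xi\|_{1,w}\le\|x\|_{1,w}$ satisfy*
$$\|\xi-x\|_{1,w}+\sqrt r\,\|\xi-x\|\le C\sigma_w(x)+C\sqrt r\,\|A(\xi-x)\|.$$

**Corollary 5.** *Let $U$ be the discrete Fourier–Haar matrix with $N=2^r$, dyadic frequency bands as row levels, and wavelet scales as column levels. Put $\bar s_k=\sum_l2^{-|k-l|}s_l$.*

*(a) The conclusion of Corollary 3(a) holds if $m_k\ge\min\{n_k,C\bar s_k\mathcal L\}$ for all $k$.*

*(b) The conclusion of Corollary 3(b) holds if $m_k\ge\min\{n_k,C\bar s_k\log(2N/\varepsilon)\}$ for all $k$.*

For this standard example, with unweighted $\ell^1$ minimization and $\varepsilon=1/N$, the comparison is as follows.

| Source | Signals recovered | Samples in band $k$, up to a constant |
|---|---|---|
| [1], [14] | one | $\big(\sum_l2^{-\lvert k-l\rvert/2}s_l\big)\log^2N$ |
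| [4] | one, with random signs | $\bar s_k\log s\log N$ |
| Corollary 5(b) | one | $\bar s_k\log N$ |
| [5], [6] | all | $\rho\,\bar s_k\log m\log^2s\log^3N$ |
| Corollary 5(a) | all | $\bar s_k\log s\log N$ |

**Scope.** Section 7 shows that neither logarithmic factor can be lowered for general $U$. We do not claim optimality for each individual matrix. We do not treat the block sampling of [2–4]. For flat matrices with $s=N^{1-o(1)}$, the bound of [9] remains sharper.

**Ideas and credit.** The proof of Theorem 1 uses the central idea of [9]: one relative-entropy budget pays for multiplicative-weights corrections at all scales, and the corrections are counted on a double sample. It also uses Maurey's empirical method. We add tests adapted to the variance of each row, which remove the factors $r$ and $\rho$. We also add a localization step, which keeps the cost of each correction at $\log s$.

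The proof of Theorem 2 modifies Gross's golfing scheme [12]. Discarding large measurements within that scheme is known from phase retrieval [13]. We additionally clip the residual coordinatewise and control it by a $\cosh$ potential, so that no single round needs to succeed with high probability.

## 3. A sampling inequality

Call a random set $\Omega$ of rows *stratified* if the rows are partitioned into cells and, independently in each cell, at most one row is chosen. Bernoulli samples are stratified. Since $e^\alpha\le1+2\alpha$ on $[0,1]$, a stratified set satisfies
$$\mathbb E\exp\sum_{j\in\Omega}\alpha_j\le\exp\Big(2\sum_jq_j\alpha_j\Big)\qquad(0\le\alpha_j\le1).\tag{4}$$

Let $b_j\in\mathbb C^d$ be finitely many row vectors with $\|b_j\|_\infty\le1$, and let $\beta_j>0$. Define the set of *atoms* and its log-cardinality by
$$\mathcal A=\{0\}\cup\{\zeta e_i:\ \zeta^4=1,\ 1\le i\le d\},\qquad\lambda=\log(4d+1).$$
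For a probability distribution $p$ on $\mathcal A$, put $\bar p=\mathbb E_pa$ and $V_j(p)=\mathbb E_p|b_ja|^2$. Every $h$ with $\|h\|_1\le1/\sqrt2$ equals $\bar p$ for some $p$. Define
$$F_j(p)=\max_{0\le\theta\le1}\big\{\theta|b_j\bar p|-\theta^2(V_j(p)+\beta_j)\big\},\qquad \phi_j(z)=\min\{|z|,|z|^2/\beta_j\}.$$
The function $F_j$ is convex, and
$$0\le F_j(p)\le\phi_j(b_j\bar p)\le1,\qquad F_j(p)\le\mathbb E_p\phi_j(b_ja).\tag{5}$$
The last inequality follows from convexity and the preceding bound for point masses.

**Proposition 6.** *Let $\Omega$ be stratified, and suppose $\sum_jq_j|b_{ji}|^2/\beta_j\le D$ for every $i$. Let $M=2^T$ with $T\ge1$ an integer. With probability at least $1-\varepsilon$, every $p$ satisfies*
$$\sum_jq_jF_j(p)\le C\Big(\sum_{j\in\Omega}\phi_j(b_j\bar p)+\lambda\log M+\frac DM+\log\frac1\varepsilon\Big).$$

*Proof.* Let $\Omega'$ be an independent copy of $\Omega$, and let $\Sigma=\Omega\cup\Omega'$. Put
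$$\chi_j(a)=\min\Big\{|b_ja|,\frac{|b_ja|^2}{M\beta_j}\Big\},\qquad B=\max_{a\in\mathcal A}\sum_{j\in\Sigma}\chi_j(a).$$
By (4),
$$\mathbb Ee^B\le e^{\lambda+4D/M}.\tag{6}$$

For $t\ge1$, put $\tau_t=2^{-t-6}$ and $G_t=\{j:F_j(p)\ge2^{-t}\}$. In Steps 1–5 we assume that $p$ is the empirical distribution of a list of $M$ atoms. We construct sets $E_t$ that have short descriptions and satisfy
$$|E_t\cap\Omega'|\ge\tfrac12|G_t\cap\Omega'|,\qquad E_t\subset\{j:\phi_j(b_j\bar p)\ge\tau_t\}.\tag{7}$$
For $t>T$ take $E_t=G_t$. Steps 1–3 treat $t\le T$.

**Step 1: tests.** A *$t$-test for row $j$* is a function on $\mathcal A$ of the form
$$f(a)=\vartheta\operatorname{Re}(\zeta b_ja),\qquad \zeta^4=1,\quad\vartheta\in\{2^{-1},\dots,2^{-t-6}\},\quad\vartheta^2\beta_j\le\tau_t.$$
Each row has at most $4(t+6)$ such tests, and $|f|\le1/2$. Writing $\tau=\tau_t$, we claim:

- **(T1)** If $j\in G_t$, then some $t$-test for $j$ satisfies $\mathbb E_p(f-2f^2)\ge3\tau$.
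- **(T2)** If a $t$-test for $j$ satisfies $\mathbb E_pf\ge\tau$, then $\phi_j(b_j\bar p)\ge\tau$.

Let $z=|b_j\bar p|$. In (T1), the inequality $F_j(p)\ge64\tau$ gives
$$64\tau\le z\le1,\qquad V_j(p)+\beta_j\le z^2/(256\tau).$$
Choose $\zeta$ with $z'=\operatorname{Re}(\zeta b_j\bar p)\ge z/\sqrt2$. Choose a power of two $\vartheta$ with $4\tau\le\vartheta z'<8\tau$. Then $4\tau\le\vartheta\le8\sqrt2\,\tau/z<1/2$, and $\vartheta^2(V_j(p)+\beta_j)\le\tau/2$. So $f$ is a test, and $\mathbb E_p(f-2f^2)\ge4\tau-\tau$.

In (T2), we have $z\ge\tau/\vartheta\ge\max\{\tau,\sqrt{\tau\beta_j}\}$, which proves the claim.

**Step 2: localization.** For an atom $a$, let
$$R(a)=\{j\in\Sigma:\phi_j(b_ja)\ge1/(2M)\}.$$
Since $\phi_j(b_ja)\le M\chi_j(a)$, we have $|R(a)|\le2M^2B$. If $j\in G_t\cap\Sigma$ and $t\le T$, then (5) gives
$$p\{a:j\in R(a)\}\ge2^{-t}-1/(2M)\ge2^{-t-1}.$$
Draw $2^{t+1}$ atoms independently from $p$. Their sets $R(a)$ cover each such $j$ with probability at least $1-1/e$. Hence there is a list of $2^{t+1}$ atoms for which the union $R_t$ of the sets $R(a)$ contains at least half of $G_t\cap\Omega'$. For any list of this length, $|R_t|\le4M^3B$.

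**Step 3: descent.** We maintain a positive probability distribution $w$ on $\mathcal A$, initially uniform. Say that $w$ *accepts* a $t$-test $f$ if $\mathbb E_w(f-f^2)\ge2\tau_t$. There are two kinds of mistake, each with a correction $g$:

1. $\mathbb E_p(f-2f^2)\ge3\tau_t$, but $f$ is not accepted. Put $g=(f-2f^2)/4$.
2. $\mathbb E_pf<\tau_t$, but $f$ is accepted. Put $g=-f$.

The correction replaces $w$ by $we^g/\mathbb E_we^g$. It decreases the relative entropy $\sum_ap(a)\log(p(a)/w(a))$ by
$$\mathbb E_pg-\log\mathbb E_we^g\ge\mathbb E_pg-\mathbb E_w(g+g^2).$$
In case 1, $g^2\le f^2/4$, so $g+g^2\le(f-f^2)/4$. The decrease is therefore at least $3\tau_t/4-\tau_t/2=\tau_t/4$. In case 2, it is at least $-\tau_t+2\tau_t$.

Run stages $t=1,\dots,T$ without resetting $w$. At stage $t$, correct mistakes on $t$-tests for rows in $R_t$ until none remains. The relative entropy is nonnegative and starts at most $\lambda$. Thus every stage ends, and the numbers $k_t$ of corrections satisfy
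$$\sum_{t\le T}2^{-t}k_t\le256\lambda.\tag{8}$$
Let $E_t$ be the set of rows in $R_t$ that have an accepted $t$-test at the end of stage $t$. By (T1), $E_t\supset G_t\cap R_t$. Together with Step 2 and (T2), this proves (7).

**Step 4: counting.** For $t\le T$, a *stage-$t$ entry* consists of:

- any list of $2^{t+1}$ atoms, which defines a set $R_t$;
- a nonnegative integer multiplicity for each triple (row in $R_t$, $t$-test for that row, kind of mistake).

There are at most $8(t+6)\cdot4M^3B\le128M^4B$ triples. If the multiplicities sum to $k$, give the entry the length
$$2^{t+1}\lambda+k\log(256M^4)+B.$$
The sum of $e^{-\text{length}}$ over all stage-$t$ entries is at most
$$e^{-B}\big(1-1/(256M^4)\big)^{-128M^4B}\le1.$$

A *$t$-record* is a sequence of entries for stages $1,\dots,t$, and its length is the sum of their lengths. Corrections commute, so the record determines $w$ at the end of stage $t$, and hence a set $E_t$. For $t>T$, a $t$-record is a list of $M$ atoms and has length $M\lambda$. It determines an empirical distribution and hence the set $E_t=G_t$.

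For every $t$, the sum of $e^{-\text{length}}$ over all $t$-records is at most one. The family of all records, their lengths, and the sets they determine depend on the samples only through $\Sigma$.

Let $\Lambda_t$ be the lengths of the records constructed for $p$. By (8),
$$\sum_{t\ge1}2^{-t}\Lambda_t\le\sum_{t\le T}2^{1-t}\big(2^{t+1}\lambda+k_t\log(256M^4)+B\big)+\lambda\le C\lambda\log M+2B.\tag{9}$$

**Step 5: symmetrization.** Condition on the unordered pair of outcomes of $\Omega$ and $\Omega'$ in each cell. This fixes $\Sigma$. The orders within the pairs are independent and uniform. Since $(e^{1/3}+e^{-1})/2<1$, every fixed set $E$ satisfies, conditionally,
$$\mathbb E\exp\big(\tfrac13|E\cap\Omega'|-|E\cap\Omega|\big)\le1.$$
Therefore the random variable
$$\Xi=\sum_{t\ge1}2^{-t}\sum_{t\text{-records}}\exp\big(\tfrac13|E_t\cap\Omega'|-|E_t\cap\Omega|-\text{length}\big)$$
has $\mathbb E\Xi\le1$. It does not depend on $p$.

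For the records constructed for $p$, the definition of $\Xi$ gives
$$\tfrac13|E_t\cap\Omega'|\le|E_t\cap\Omega|+\Lambda_t+t\log2+\log\Xi.$$
Multiply by $2^{-t}$ and sum over $t$. We have
$$\sum_t2^{-t}1_{G_t}(j)\ge F_j(p),\qquad \sum_t2^{-t}1_{E_t}(j)\le128\,\phi_j(b_j\bar p).$$
Thus (7) and (9) yield
$$\tfrac16\sum_{j\in\Omega'}F_j(p)\le128\sum_{j\in\Omega}\phi_j(b_j\bar p)+C\lambda\log M+2B+\log\Xi.\tag{10}$$

**Step 6: arbitrary $p$.** Let $p'$ be the empirical distribution of $M$ independent draws from $p$. In this step, expectations are over these draws only. Convexity gives $\mathbb EF_j(p')\ge F_j(p)$.

Split $X=b_ja$ according to whether $|X|\le M\beta_j$. Then $b_j\bar p'=b_j\bar p+Y_1+Y_2$, where $Y_1$ and $Y_2$ are the centred averages of the small and large parts. We have
$$\mathbb E\phi_j(Y_1)\le\frac{\mathbb E_p\big[|X|^21_{|X|\le M\beta_j}\big]}{M\beta_j},\qquad \mathbb E\phi_j(Y_2)\le2\,\mathbb E_p\big[|X|1_{|X|>M\beta_j}\big].$$
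Since $\phi_j(z_1+z_2+z_3)\le9\sum_i\phi_j(z_i)$, it follows that
$$\mathbb E\phi_j(b_j\bar p')\le9\phi_j(b_j\bar p)+18\,\mathbb E_p\chi_j(a).$$
The last terms sum over $j\in\Omega$ to at most $18B$. Put $Z=\frac12\big(B+\log(1+\Xi)\big)$. Averaging (10) over $p'$ gives, for every $p$,
$$\sum_{j\in\Omega'}F_j(p)\le C\Big(\sum_{j\in\Omega}\phi_j(b_j\bar p)+\lambda\log M+Z\Big).$$

Now average over $\Omega'$. The left side becomes $\sum_jq_jF_j(p)$, and $Z$ becomes $\mathbb E[Z\mid\Omega]$. By (6) and Cauchy–Schwarz, $\mathbb Ee^Z\le e^{\lambda+2D/M}$. The inequalities of Jensen and Markov then give
$$\mathbb E[Z\mid\Omega]\le\lambda+2D/M+\log(1/\varepsilon)$$
with probability at least $1-\varepsilon$. ∎

## 4. Proof of Theorem 1

### Removing small columns

For $0<\kappa<1$, let
$$I_\kappa=\{i:\|Ue_i\|^2\ge\kappa^2/(2Ns)\}.$$
Since $\sum_i\|Ue_i\|^2\le N$, we have $|I_\kappa|\le2N^2s/\kappa^2$. Since $q_j\ge1/(2N)$,
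$$\sqrt s\,\max\{\|Uh\|,\|Ah\|\}\le\kappa\|h\|_1\qquad\text{if }h\text{ vanishes on }I_\kappa.\tag{11}$$

### A bilinear estimate

Let $Y(\gamma,s)$ be the set of $y\in\mathbb C^N$ such that
$$\|y\|^2\le s,\qquad \nu_j|y_j|\le\gamma q_j\ \ (j\in J),\qquad\sum_{j\in J}\frac{|u_{ji}|^2|y_j|^2}{q_j}\le\gamma\ \ (i\in I).$$
The next proposition uses only $\|U\|\le1$, and in it $s\ge1$ is an arbitrary number.

**Proposition 7.** *Suppose $\gamma>0$ and $\gamma\big(\log(2s)\log(2Ns)+\log(1/\varepsilon)\big)\le c$. With probability at least $1-\varepsilon$, all $y\in Y(\gamma,s)$ and $h\in\ell^1(I)$ satisfy*
$$\sum_j|y_j|\,|(Uh)_j|\le\tfrac1{10}\|h\|_1+C\sqrt s\,\|Ah\|.\tag{12}$$

*Proof.* We first reduce to stratified samples. To generate a multilevel sample, partition level $k$ uniformly at random into $m_k$ cells whose sizes differ by at most one. Then choose one uniform row from each cell. By symmetry, this gives a uniform $m_k$-subset. Given the partition, the sample is stratified, with probabilities $q_j'\ge\max\{q_j/2,1/N\}$, and fully sampled rows remain fully sampled. Passing to $q'$ multiplies $\gamma$ by at most $2$ and $\|Ah\|$ by at most $\sqrt2$.

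So assume $\Omega$ is stratified. The rows outside $J$ contribute at most $\sqrt s\|Ah\|$ to the left side of (12), and rows with $\nu_j=0$ contribute nothing. Apply Proposition 6 to the remaining rows and the columns in $I_\kappa$, with
$$b_{ji}=u_{ji}/\nu_j,\qquad\beta_j=\frac{\gamma q_j}{s\nu_j^2},\qquad D=s/\gamma.$$

Let $h$ be supported in $I_\kappa$ with $\|h\|_1\le1/\sqrt2$, and write $h=\bar p$. Put $\alpha=1/100$. In the definition of $F_j$, choose $\theta_j=\alpha\nu_j|y_j|/(\gamma q_j)\in[0,1]$. The definition of $Y(\gamma,s)$ gives
$$\sum_jq_j\theta_j^2V_j(p)\le\frac{\alpha^2}\gamma,\qquad\sum_jq_j\theta_j^2\beta_j\le\frac{\alpha^2}\gamma.$$
Also $\sum_{j\in\Omega\cap J}\phi_j(b_jh)\le(s/\gamma)\|Ah\|^2$. Proposition 6 therefore gives
$$\sum_{j\in J}|y_j||(Uh)_j|\le2\alpha+\frac C\alpha\Big(s\|Ah\|^2+\frac sM+\gamma\lambda\log M+\gamma\log\frac1\varepsilon\Big).$$

Choose a power of two $M\in[C_1s,2C_1s)$ with $C_1$ large. We have $\lambda\lesssim\log(2Ns/\kappa)$. If $c$ is small enough in terms of $\kappa$, the right side is at most $3\alpha+C_2s\|Ah\|^2$, where $C_2$ does not depend on $\kappa$.

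For any nonzero $h$ supported in $I_\kappa$, apply this bound to $h/R$, where $R=\sqrt2\|h\|_1+\sqrt s\|Ah\|$. This gives (12) for such $h$, with a constant $C_3$ that does not depend on $\kappa$. Finally, fix $\kappa=1/(10(1+C_3))$. Splitting a general $h$ into its parts on and off $I_\kappa$, and using (11), gives (12) for all $h$. ∎

### Truncation

The following step replaces hypothesis (H1). Fix $\gamma>0$ with $\gamma\ge\Gamma$. Put $v_{ji}=\nu_j|u_{ji}|$ if $\Gamma=\Gamma_1$, and $v_{ji}=|u_{ji}|^2$ otherwise. Define
$$Q_i(\psi)=\frac1\gamma\sum_{j\in J}\frac{v_{ji}|(U\psi)_j|^2}{q_j}.$$
Each $Q_i$ is a nonnegative quadratic form that is at most $1$ on $\Psi$.

Obtain $y(\psi)$ from $U\psi$ by setting to zero every entry $j\in J$ with $\nu_j|(U\psi)_j|>100\gamma q_j$. For $\psi\in\sqrt2\,\Psi$, the vector $y=y(\psi)$ satisfies
$$\|y\|\le\|\psi\|,\qquad\nu_j|y_j|\le100\gamma q_j\ \ (j\in J),\qquad\sum_{j\in J}\frac{|u_{ji}|^2|y_j|^2}{q_j}\le\gamma Q_i(\psi),\tag{13}$$
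$$|(U^*y-\psi)_i|\le|(U^*U\psi-\psi)_i|+Q_i(\psi)/100.\tag{14}$$
The bounds (13) are immediate. For (14), if $\Gamma=\Gamma_1$, then each deleted entry satisfies
$$|u_{ji}||(U\psi)_j|\le\frac{v_{ji}|(U\psi)_j|^2}{100\gamma q_j}.$$
Otherwise $\Gamma=\Gamma_2$, and no entry is deleted.

### Conclusion of the proof

Take $\gamma=c/\mathcal L$. Since $s\le N$, Proposition 7 applies to $Y(100\gamma,s)$ when $c$ is small.

Given $h$ and $S\in\mathcal S$, let $\psi=\operatorname{sgn}(h_S)\in\Psi$. By (13), $y(\psi)\in Y(100\gamma,s)$. By (B), (14) and (12),
$$\|h_S\|_1=\langle h,\psi\rangle\le|\langle Uh,y(\psi)\rangle|+\big(\tfrac18+\tfrac1{100}\big)\|h\|_1\le\tfrac14\|h\|_1+C\sqrt s\|Ah\|.$$
For $h=\xi-x$ with $\|\xi\|_1\le\|x\|_1$, the triangle inequality gives
$$\|h\|_1\le2\|h_S\|_1+2\|x_{S^c}\|_1.\tag{15}$$
Combine these two inequalities and take the infimum over $S$. ∎

## 5. Proof of Theorem 2

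We use the following form of Grothendieck's inequality for positive semidefinite forms, with its standard proof.

**Lemma 8.** *Let $Q$ be a nonnegative quadratic form on $\mathbb R^n$ with $Q\le b$ on $[-1,1]^n$. Every random vector $X$ satisfies $\mathbb EQ(X)\le\frac\pi2b\max_i\mathbb EX_i^2$.*

*Proof.* Normalize the maximum to be one. Increase the diagonal entries of $\mathbb EXX^{\mathsf T}$ to one, and call the resulting matrix $R$. If $G$ is a centred Gaussian vector with covariance $R$, then $\operatorname{sgn}G$ has covariance $\frac2\pi(\arcsin R_{ij})_{ij}$. By the power series of $\arcsin$ and the Schur product theorem, this matrix dominates $\frac2\pi R$. Thus $\mathbb EQ(X)\le\frac\pi2\mathbb EQ(\operatorname{sgn}G)\le\frac\pi2b$. ∎

### Reductions

It suffices to treat Bernoulli samples. In the multilevel case, draw a Bernoulli sample with probabilities $q_j/2$ on $J$ and $1$ elsewhere. By Chernoff's bound, it has more than $m_k$ rows in a subsampled level $k$ with probability at most $e^{-m_k/6}\le\varepsilon/(2r)$. Adding or deleting uniformly random rows turns it into a multilevel sample, which contains it with probability at least $1-\varepsilon/2$. The parameter $\Gamma$ at most doubles. When the inclusion holds, the Bernoulli matrix $A'$ satisfies $\|A'h\|\le\sqrt2\|Ah\|$.

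Until the last step, we keep only the columns in $S\cup I_{1/12}$. There are $d\le289N^3$ of them. Put
$$L=\lceil12\log(1000d/\varepsilon)\rceil,\qquad T=3L,\qquad\gamma=10^{-3}/T.$$
For small $c$ we have $\Gamma\le\gamma$, so (13) and (14) apply.

Write $\Omega=\Omega_1\cup\dots\cup\Omega_T$, where the $\Omega_t$ are independent Bernoulli sets with probabilities $\tilde q_j=1-(1-q_j)^{1/T}\ge q_j/T$. Let $D_t=\operatorname{diag}(1_{j\in\Omega_t}/\tilde q_j)$. Then
$$\mathbb E[D_t\mid\Omega]=\operatorname{diag}(1_{j\in\Omega}/q_j).\tag{16}$$

### The clipped golfing scheme

Fix $g\in\Psi$. Let $\operatorname{clip}$ project the real and imaginary parts of each coordinate onto $[-1,1]$. Define
$$z_0=Lg,\qquad\psi_t=(\operatorname{clip}z_t)_S,\qquad y_t=y(\psi_t),\qquad z_{t+1}=z_t-U^*D_{t+1}y_t.$$
Always $\psi_t\in\sqrt2\,\Psi$. Write
$$z_{t+1}=z_t-\psi_t-\eta_t-X_{t+1},\qquad \eta_t=U^*y_t-\psi_t,\qquad X_{t+1}=U^*(D_{t+1}-\mathrm{Id})y_t.$$
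By (B) and (14), $\|\eta_t\|_\infty\le\sqrt2/8+0.02<0.2$.

Let $\mathbb E_t$ denote expectation given $\Omega_1,\dots,\Omega_t$. Let $X$ be the real or imaginary part of $X_{t+1,i}$. Conditionally, $X$ is a sum over $j\in J$ of independent centred terms. By (13), each term has size at most $100\gamma T\le1$, and the variances sum to at most $\gamma TQ_i(\psi_t)$. Using $e^u\le1+u+u^2$ for $|u|\le1$, we get
$$\mathbb E_te^{\pm X}\le\exp\big(10^{-3}Q_i(\psi_t)\big)\le e^{0.002}.\tag{17}$$

**Coordinates outside $S$.** Here $z_{T,i}=-\sum_t\eta_{t,i}-\sum_tX_{t+1,i}$. The first sum has modulus at most $0.6L$. Let $H$ be plus or minus the real or imaginary part of the second sum. By (17), $\mathbb Ee^H\le e^{0.006L}$, so $\mathbb E(H-0.1L)_+\le e^{-0.09L}$. Since $0.6+0.1\sqrt2<3/4$,
$$\mathbb E\big(|z_{T,i}|-\tfrac34L\big)_+\le4e^{-0.09L}\qquad(i\notin S).\tag{18}$$

**Coordinates in $S$.** Put $\Phi(u)=\cosh u-1$. Let $M_t$ be the maximum of $\mathbb E\Phi(u)$ as $u$ ranges over the real and imaginary parts of $z_{t,i}$, $i\in S$. Then $M_0\le e^L$.

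Since $u^2\le2\Phi(u)$, each real coordinate of $\psi_t$ has second moment at most $2M_t$. On the real unit cube of $\mathbb C^S$, the forms $Q_i(\psi)$ and $|(U^*U\psi-\psi)_i|^2$ are bounded by $2$ and $1/32$, respectively. Lemma 8 and (14) therefore give
$$\mathbb EQ_i(\psi_t)\le2\pi M_t,\qquad \mathbb E|\eta_{t,i}|^2\le\tfrac{\pi}{16}M_t+4\cdot10^{-4}\,\mathbb EQ_i(\psi_t)\le0.2M_t.\tag{19}$$

Let $u$, $u^+$ and $\eta$ be corresponding real coordinates of $z_{t,i}$, $z_{t+1,i}$ and $\eta_{t,i}$. Put $v=10^{-3}Q_i(\psi_t)$. By (17),
$$\mathbb E_t\Phi(u^+)\le e^v\,\Phi(u-\operatorname{clip}u-\eta)+e^v-1.$$
If $|u|\le1$, the value of $\Phi$ on the right is $\Phi(\eta)\le0.6\eta^2$. If $|u|>1$, it is at most
$$\Phi(|u|-0.8)\le e^{-0.8}\Phi(u)\le0.45\,\Phi(u),$$
because $\Phi'\ge\Phi$ on $[0,\infty)$. Also $e^v\le1.003$ and $e^v-1\le2v$. With (19), this gives
$$M_{t+1}\le\big(1.003\,(0.45+0.12)+0.004\pi\big)M_t\le e^{-1/2}M_t.$$
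Thus $M_T\le e^{-L/2}$, and
$$\mathbb E|z_{T,i}|\le2e^{-L/4}\qquad(i\in S).\tag{20}$$

**Energy.** Put $W=s^{-1}\sum_{t<T}\langle D_{t+1}y_t,y_t\rangle$. Each of the $T$ summands of $W$ has conditional mean $\|y_t\|^2/s\le2$. For $j\in J$, the bound $|y_{t,j}|\le\sqrt2\,s\nu_j$ and (13) give
$$\frac{|y_{t,j}|^2}{s\tilde q_j}\le100\sqrt2\,\gamma T\le1.$$
The terms with $j\notin J$ are conditionally deterministic. Applying (4) in each round gives $\mathbb Ee^W\le e^{4T}$. Hence
$$\mathbb E(W-5T)_+\le e^{-T}.\tag{21}$$

### From the scheme to recovery

Define
$$\Delta_g=\mathbb E\Big[\sum_{i\in S}|z_{T,i}|+\sum_{i\notin S}\big(|z_{T,i}|-\tfrac34L\big)_++(W-5T)_+\ \Big|\ \Omega\Big].$$
By (18), (20) and (21), $\mathbb E\Delta_g\le5de^{-0.09L}\le\varepsilon/200$.

For every $h$,
$$L\langle g,h\rangle=\langle z_T,h\rangle+\sum_{t<T}\langle D_{t+1}y_t,Uh\rangle.$$
Take the conditional expectation given $\Omega$. By Cauchy–Schwarz and (16), the last sum contributes at most $(sT\,\mathbb E[W\mid\Omega])^{1/2}\|Ah\|$. Moreover, $\sqrt{T(5T+\Delta_g)}/L\le7+\Delta_g$. For every value of $\Omega$ and every $h$, we obtain
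$$|\langle g,h\rangle|\le\tfrac34\|h_{S^c}\|_1+\Delta_g\|h\|_\infty+(7+\Delta_g)\sqrt s\|Ah\|.\tag{22}$$

Let $g_0=\operatorname{sgn}(x_S)$, and let $\bar\Delta$ be the average of $\Delta_g$ over $g\in\{\pm1\}^S$. By Markov's inequality, $\Delta_{g_0}+\bar\Delta\le0.01$ with probability at least $1-\varepsilon$. Assume this event.

The average of $|\langle g,h\rangle|$ over $g\in\{\pm1\}^S$ is at least $\|h_S\|/\sqrt3$. This follows from Hölder's inequality, since the second moment is $\|h_S\|^2$ and the fourth is at most $3\|h_S\|^4$. Applying (22) to $g_0$, and also averaging it over signs, gives
$$\max\big\{|\langle g_0,h\rangle|,\tfrac12\|h_S\|\big\}\le0.76\|h_{S^c}\|_1+0.01\|h_S\|+8\sqrt s\|Ah\|.\tag{23}$$
By (11) with $\kappa=1/12$, and since $8/12<0.76$, inequality (23) extends to all $h\in\ell^1(I)$.

It follows from (23) that
$$\|h_S\|\le2\|h_{S^c}\|_1+17\sqrt s\|Ah\|,\qquad|\langle g_0,h\rangle|\le0.78\|h_{S^c}\|_1+9\sqrt s\|Ah\|.$$
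For $h=\xi-x$ with $\|\xi\|_1\le\|x\|_1$, convexity of the $\ell^1$ norm gives
$$\|h_{S^c}\|_1\le|\langle g_0,h\rangle|+2\|x_{S^c}\|_1.$$
These three inequalities bound $\|h_S\|+\|h_{S^c}\|_1$ by $C\|x_{S^c}\|_1+C\sqrt s\|Ah\|$. ∎

## 6. Proofs of the corollaries

**Corollary 3.** Suppose (H2) holds with $m_k\ge C_0\hat m_k\Lambda'$, where $\Lambda'$ is $\mathcal L$ or $\log(2N/\varepsilon)$ and $C_0$ is large. Then $n_k/\hat m_k\ge C_0\Lambda'n_k/m_k\ge2$, so
$$\frac{n_k}{m_k}\le\frac2{C_0\Lambda'}\Big(\frac{n_k}{\hat m_k}-1\Big).$$
For $\psi\in\Psi$, the numbers $\tilde s_k=\|P_kU\psi\|^2$ are admissible in (H2). Hence (3) gives $\Gamma\Lambda'\lesssim1/C_0$.

A solution of (1) satisfies $\|\xi\|_1\le\|x\|_1$ and $\|A(\xi-x)\|\le2\sqrt K\delta$. Part (a) follows from Theorem 1. Part (b) follows from Theorem 2, applied to a set $S$ with $\|x_{S^c}\|_1=\sigma(x)$. ∎

**Corollary 4.** Let $s_*=\max_ls_l$ and $s'=rs_*\le s^2$. Let $W$ be the diagonal matrix equal to $\sqrt{s_*/s_l}$ on level $l$. The matrix $U'=UW^{-1}$ is a contraction. By hypothesis, its row maxima $\nu_j'$ satisfy
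$$s'(\nu_j')^2/q_j\le1/(C\mathcal L)\qquad(j\in J).$$
Apply Proposition 7 to $U'$ and $s'$, with $\gamma=10/(C\mathcal L)$.

Suppose $\|Wh\|_1=1$ and $\sqrt{s'}\|h\|\ge1/10$. The vector $y=\sqrt{s'}\,Uh/\|h\|$ has $\|y\|^2=s'$ and $|y_j|\le10s'\nu_j'$. It therefore lies in $Y(\gamma,s')$. Inequality (12), applied to $Wh$, gives
$$\sqrt{s'}\|h\|\le\tfrac1{10}\|Wh\|_1+C\sqrt{s'}\|Ah\|.$$
This inequality is trivial when $\sqrt{s'}\|h\|<\|Wh\|_1/10$, so by homogeneity it holds for all $h$. Divide by $\sqrt{s_*}$. For every $S\in\mathcal S$, we get
$$\|h_S\|_{1,w}\le\sqrt r\|h\|\le\tfrac1{10}\|h\|_{1,w}+C\sqrt r\|Ah\|.$$
The weighted form of (15) completes the proof. ∎

**Corollary 5.** We use the conventions of [5]. The first frequency band is $\{0,1\}$. For $k\ge2$, band $k$ consists of the integers $\omega$ in
$$(-2^{k-1},-2^{k-2}]\cup(2^{k-2},2^{k-1}].$$
Column level $l$ consists of the Haar vectors with support length $N_l=N/2^{l-1}$ and values $\pm N_l^{-1/2}$. Level 1 also contains the constant vector.

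By [14, Lemma 1], also quoted in [5], $\mu_{kl}\lesssim2^{-k-|k-l|}$. Hence $\tilde\mu_{kl}\lesssim2^{-k-|k-l|/2}$. We claim that
$$\|P_kU\psi\|^2\le C\bar s_k\qquad(\psi\in\Psi).\tag{24}$$
Given this, (3) yields $\Gamma\le C\max_{k:\,m_k<n_k}\bar s_k/m_k$, and Theorems 1 and 2 apply. The additional condition in Theorem 2 holds because $\bar s_k\ge1$.

To prove (24), let $f_l$ be the signal synthesized from the level-$l$ entries of $\psi$. Let $\mathcal F$ be the unitary Fourier transform, and let $\mathsf T_H$ be cyclic translation by $H$.

*Levels $l>k$.* Write $f_l=g-\mathsf T_{N_l/2}\,g$, where $g$ is the restriction of $f_l$ to the left halves of the wavelet supports. On band $k$, the multiplier of $\mathrm{Id}-\mathsf T_{N_l/2}$ has modulus at most $\pi2^{k-l}$. Thus $\|P_k\mathcal Ff_l\|\le\pi2^{k-l}\sqrt{s_l}$. By Cauchy–Schwarz,
$$\Big\|P_k\mathcal F\sum_{l>k}f_l\Big\|^2\le\pi^2\sum_{l>k}2^{k-l}s_l.$$

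*Levels $l\le k$.* For $k=1$, use $\|f_1\|^2\le s_1$. For $k\ge2$, put $H=N/2^k$. The multiplier of $\mathrm{Id}-\mathsf T_H$ has modulus at least $\sqrt2$ on band $k$.

A Haar vector has at most three jumps. So $f_l-\mathsf T_Hf_l$ is supported on a set $Z_l$ of at most $3s_lH$ points, and it is bounded by $4N_l^{-1/2}$. These bounds grow geometrically with $l$. At each point, their sum is therefore at most a constant times its largest term. Hence
$$\Big\|P_k\mathcal F\sum_{l\le k}f_l\Big\|^2\le C\Big\|\sum_{l\le k}N_l^{-1/2}1_{Z_l}\Big\|^2\le C\sum_{l\le k}\frac{|Z_l|}{N_l}\le C\sum_{l\le k}2^{l-k}s_l.$$
This proves (24). ∎

## 7. The logarithms are optimal

Let $U$ be the Walsh matrix on $\mathbb F_2^n$, with $n$ even, $N=2^n$ and $s=\sqrt N$. Use Bernoulli sampling with $q_j=m/N\le1/2$. For any nonempty family of supports of size $s$, we have $\Gamma_1=\Gamma_2=s/m$.

**Theorem 2.** Let $x=1_V$, where $V$ is a subspace with $s$ elements. Then $Ux$ is supported on $V^\perp$. Suppose $\Omega\cap V^\perp$ does not span $V^\perp$. Then some $a\notin V$ is orthogonal to all of $\Omega\cap V^\perp$. The vector $\xi=1_{a+V}$ has the same samples and the same $\ell^1$ norm as $x$, so the conclusion of the theorem fails.

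Success therefore requires $|\Omega\cap V^\perp|\ge\log_2(N/s)$. This cardinality has mean $m/s$, and it is zero with probability at least $e^{-2m/s}$. For $\varepsilon\le1/2$, success with probability $1-\varepsilon$ forces
$$\Gamma^{-1}=m/s\ge\tfrac12\max\{\log_2(N/s),\log(1/\varepsilon)\}\gtrsim\log(2N/\varepsilon).$$

**Theorem 1.** Let $\mathcal S$ consist of all sets of size $s$. By [10, Theorem 3.1], if $m\le c\,s\log s\log(N/s)$, then with probability $1-o(1)$ the kernel of $P_\Omega U$ contains a nonzero $s$-sparse vector $x$. The conclusion of Theorem 1 then fails for $\xi=0$. Together with the previous bound, this shows that $\Gamma^{-1}\gtrsim\mathcal L$ is necessary in this example, for large $N$ and $\varepsilon\le1/2$.
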